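\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Prod}{\PP^n\times\PP^{n+1}}
\newcommand{\X}[1]{X^{n,n+1}_{#1}}

\title{Averages of anticanonical divisors and log Fano blowups of $\Prod$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Postinghel and Prendergast-Smith that
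the blowup of $\Prod$ in $s\le n+2$ general points is log Fano. The proof
averages $n+2$ toric boundaries and computes one multiplicity. Replacing the
toric boundary by a product of three determinants, we show that the blowup in
$n+3$ general points is also log Fano for every $n\ge1$. This was known for
$n\le2$, and answers a question of the same authors.
\end{abstract}

\section*{Introduction}

This paper is about how many general points of a product of projective spaces
can be blown up without losing the log Fano property. When all factors have the
same dimension, the answer is contained in the work of Mukai
\cite{Muk04,Muk05}, Castravet--Tevelev \cite{CT}, Araujo--Massarenti \cite{AM}
and Lesieutre--Park \cite{LP}.

Write $X^{n,m}_s$ for $\PP^n\times\PP^m$ blown up at $s$ general points.
Grange--Postinghel--Prendergast-Smith \cite{GPP} showed that $X^{1,2}_s$ and
$X^{1,3}_s$ are log Fano for $s\le6$, and Bolognesi--Massarenti--Poma
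\cite{BMP} treated $X^{1,m}_s$ for $s\le m+1$. The main theorem of
Postinghel--Prendergast-Smith \cite[Theorem 5.4]{PP} is that $\X{s}$ is log
Fano for all $n\ge1$ and $s\le n+2$. Their proof determines the cone of curves,
selects a boundary with the help of computer experiments, constructs a log
resolution using results of Dumitrescu--Postinghel \cite{DP}, and computes the
discrepancies on it. With another log resolution they prove that $X^{2,3}_5$ is
log Fano \cite[Theorem 6.6]{PP}, and they ask whether $\X{n+3}$ always is
\cite[Question 8.3]{PP}.

In Theorem \ref{thm-n+2} we reprove their main theorem without any of these
steps. By Proposition \ref{prop-criterion}, it is enough to find a log
canonical anticanonical $\QQ$-divisor on $\Prod$ itself whose multiplicity at
each point exceeds $2n$. Log canonicity is preserved by averaging. So we may
average several toric boundaries, and we never need to know how they meet each
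other. This also gives an explicit log Fano pair.

We then turn to $n+3$ points, which lie on a rational curve of bidegree
$(n,n+1)$. In Proposition \ref{prop-B} we write down a log canonical
anticanonical divisor with multiplicity at least $2n$ along this curve and at
least $2n+1$ at one of its points. Averaging translates of it proves Theorem
\ref{thm-n+3}: the variety $\X{n+3}$ is log Fano for every $n\ge1$. Thus we
recover all the log Fano varieties of \cite{PP} and answer the question above.
The explicit descriptions of effective and movable cones in \cite{PP} are
separate results, which we neither use nor reprove.

Several ingredients have precedents. Proposition \ref{prop-criterion} is an
instance of the usual perturbation arguments for varieties of Fano type; compare
\cite[Section 2]{PS}. Boundaries built from hyperplanes and secant varieties
were used for blowups of $\PP^n$ in \cite{AM}, where they are analysed on log
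resolutions. The rational curve, and the use of a determinant that is singular
along it, come from \cite[Sections 2 and 3]{PP}. Our product of three
determinants is modelled on a product of two Hankel determinants used by
Conca--Mostafazadehfard--Singh--Varbaro to prove $F$-purity
\cite[proof of Theorem 4.1]{CMSV}. Its factors are minors of the extended Hankel
matrices studied by Nam \cite{Nam}. Finally, detecting log canonicity with a
logarithmic volume form is familiar from cluster varieties; see \cite{GHK}.

\section{Preliminaries and background}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. A
smooth projective variety $X$ is \emph{log Fano} if it carries an effective
$\QQ$-divisor $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample.

Let $D$ be a $\QQ$-divisor on a smooth variety $Z$, and let $F$ be a prime
divisor on $Z$ or on a smooth birational model over $Z$. The discrepancy of $F$
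is
\[
a(F,Z,D)=a(F,Z,0)-\ord_F D,\qquad\text{where } a(F,Z,0)\ge0 .
\]
The pair $(Z,D)$ is \emph{log canonical (lc)} if all discrepancies are
$\ge-1$, and \emph{klt} if all are $>-1$. We use four standard facts, of which
the first two are immediate from the formula.
\begin{itemize}
\item[(L1)] If $(Z,D_1),\dots,(Z,D_r)$ are lc, then so is
$(Z,\frac1r\sum_j D_j)$.
\item[(L2)] If $(Z,D)$ is lc and $D'\le cD$ with $0<c<1$, then $(Z,D')$ is klt.
\item[(L3)] If $f\colon Z'\to Z$ is a proper birational morphism of smooth
varieties and $K_{Z'}+D'=f^*(K_Z+D)$, with $f_*K_{Z'}=K_Z$, then $(Z',D')$ and
$(Z,D)$ have the same discrepancies \cite[Lemma 2.30]{KM}.
\item[(L4)] If $D$ is reduced with simple normal crossings, then $(Z,D)$ is lc
\cite[Corollary 2.31]{KM}.
\end{itemize}

\subsection{Notation}

We denote the points of $\Prod$ to be blown up by $p_i=(p_i^1,p_i^2)$, their
exceptional divisors by $E_i$, and the pullbacks of the two hyperplane classes
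by $H_1$ and $H_2$. We put $E=\sum_iE_i$. The only generality assumption we need
is that, in each factor, the projected points are in linearly general position.

\subsection{A criterion for the log Fano property}

\begin{proposition}\label{prop-criterion}
Let $Y$ be a smooth Fano variety of dimension $d\ge2$, and let
$\pi\colon X\to Y$ be the blowup of distinct points $p_1,\dots,p_s$. Suppose
there is an effective $\QQ$-divisor $D\sim_\QQ-K_Y$ such that $(Y,D)$ is lc and
\[
\mult_{p_i}D>d-1\quad\text{for all } i.
\]
Then $X$ is log Fano.
\end{proposition}

\begin{proof}
We have $K_X=\pi^*K_Y+(d-1)E$. Since $-K_Y$ is ample and $-E$ is $\pi$-ample,
there is a rational number $0<\delta\le1$ such that $A=-\pi^*K_Y-\delta E$ is
ample. Choose a rational number $0<\epsilon<1$ with
$(1-\epsilon)\mult_{p_i}D\ge d-1$ for all $i$. Then
\begin{equation}\label{eq-Delta}
\Delta=(1-\epsilon)\pi^*D-(d-1-\epsilon\delta)E
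\end{equation}
is effective, and $-(K_X+\Delta)\sim_\QQ\epsilon A$ is ample.

Put $\Gamma=\pi^*D-(d-1)E$. Then $K_X+\Gamma=\pi^*(K_Y+D)$, so $(X,\Gamma)$ is
lc by (L3). As
\[
(1-\epsilon)\Gamma-\Delta=\epsilon(d-1-\delta)E\ge0,
\]
the pair $(X,\Delta)$ is klt by (L2).
\end{proof}

From now on $Y=\Prod$ with $n\ge1$. Thus $d-1=2n$, and $-K_Y$ has bidegree
$(n+1,n+2)$.

\section{The log Fano property for \texorpdfstring{$\X{n+2}$}{n+2 points}}

In this section we prove the main theorem of \cite{PP}. Given $m+1$ linearly
independent points of $\PP^m$, the \emph{simplex} with these vertices is the sum
of the $m+1$ hyperplanes spanned by $m$ of them. In suitable coordinates it is
$\{x_0\cdots x_m=0\}$. So it is an anticanonical divisor with simple normal
crossings, of multiplicity $m$ at each vertex.

\begin{theorem}\label{thm-n+2}
For all $n\ge1$ and $s\le n+2$, the variety $\X{s}$ is log Fano.
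\end{theorem}

\begin{proof}
Extend the given points to $n+2$ general points $p_1,\dots,p_{n+2}$. Let
$T\subset\PP^{n+1}$ be the simplex with vertices $p^2_1,\dots,p^2_{n+2}$. For
$1\le j\le n+2$, let $S_j\subset\PP^n$ be the simplex with vertices $p^1_i$,
$i\ne j$. Each divisor
\[
B_j=S_j\times\PP^{n+1}+\PP^n\times T
\]
is reduced and anticanonical, with simple normal crossings. By (L4) and (L1),
the average $D=\frac1{n+2}\sum_jB_j\sim_\QQ-K_Y$ gives an lc pair $(Y,D)$. The
point $p^1_i$ is a vertex of $n+1$ of the $S_j$ and does not lie on $S_i$, so
\[
\mult_{p_i}D=\frac{n(n+1)}{n+2}+(n+1)=2n+\frac{2}{n+2}>2n .
\]
Now apply Proposition \ref{prop-criterion} to $p_1,\dots,p_s$.
\end{proof}

\begin{remark}
The constants in \eqref{eq-Delta} can be made explicit. Each class
$H_1+H_2-E_i$ is basepoint-free, so
\[
-\pi^*K_Y-\frac1sE=nH_1+(n+1)H_2+\frac1s\sum_{i=1}^s(H_1+H_2-E_i)
\]
is semiample and positive on every curve, hence ample. We may therefore take
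$\delta=1/s$. With $s=n+2$ and $\epsilon=1/(n+1)^2$ we get the log Fano boundary
\[
\Delta=\frac{1}{(n+1)^2}\Bigl(2n\sum_{|I|=n}\Pi^1_I
+n(n+2)\sum_{|I|=n+1}\Pi^2_I+\frac{1}{n+2}E\Bigr).
\]
Here $I\subset\{1,\dots,n+2\}$, and $\Pi^j_I$ is the strict transform of the
preimage of the hyperplane spanned by $\{p^j_i:i\in I\}$. This boundary differs
from the one in \cite[Theorem 5.5]{PP}.
\end{remark}

\section{The distinguished rational curve}

To handle one more point we need a replacement for the divisors $B_j$. We
construct it in this section, starting from the curve parametrised by
\[
p(t)=\bigl([1:t:\dots:t^n],\,[1:t:\dots:t^{n+1}]\bigr)\in Y,\qquad t\in\Bbbk .
\]
Its closure is called the distinguished rational curve in \cite{PP}. Part (a)
of the next lemma is a form of \cite[Corollary 2.3(a)]{PP}; we include a proof.

\begin{lemma}\label{lem-curve}
\begin{enumerate}
\item[(a)] Given $n+3$ general points $p_i\in Y$, there are coordinates on the
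two factors and distinct $t_i\in\Bbbk$ such that $p_i=p(t_i)$ for all $i$.
\item[(b)] For each $a\in\Bbbk$ there is an automorphism $\tau_a$ of $Y$ with
$\tau_a(p(t))=p(t+a)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $n+3$ points of $\PP^n$ in linearly general position lie on a rational
normal curve \cite[Theorem 1.18]{Har}. So we may assume that
$p_i^1=[1:t_i:\dots:t_i^n]$ with distinct $t_i\in\Bbbk$. By the Vandermonde
determinant, the $n+3$ points $[1:t_i:\dots:t_i^{n+1}]$ form a projective frame
of $\PP^{n+1}$. The points $p_i^2$ also form a frame, and any two ordered frames
are projectively equivalent. This proves (a).

For (b), note that $1,t,\dots,t^m$ and $1,t+a,\dots,(t+a)^m$ are bases of the
same vector space, and use the change of basis for $m=n$ and $m=n+1$.
\end{proof}

Put $N=2n+2$. We interlace the coordinates of the two factors, writing
\[
[z_1:z_3:\dots:z_{N-1}]\in\PP^n,\qquad [z_0:z_2:\dots:z_N]\in\PP^{n+1}.
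\]
Thus $p(t)$ is given by $z_0=z_1=1$ and $z_{k+2}=tz_k$. For $0\le k\le N$, let
$r_k=\lfloor (N-k)/3\rfloor+1$ and define
\[
M_k=(z_{k+2i+j})_{0\le i,j<r_k}=
\begin{pmatrix}
z_k&z_{k+1}&z_{k+2}&\cdots\\
z_{k+2}&z_{k+3}&z_{k+4}&\cdots\\
z_{k+4}&z_{k+5}&z_{k+6}&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},
\qquad G_k=\det M_k .
\]
For $k>N$ let $M_k$ be the empty matrix and $G_k=1$. The entries of any column
of $M_k$ are coordinates of a single factor, so $G_k$ is bihomogeneous.

All entries of $M_k$ other than the top left one have index greater than $k$,
and deleting the first row and column leaves $M_{k+3}$. Hence
\begin{equation}\label{eq-recursion}
G_k=z_kG_{k+3}+R_k,\qquad\text{with } G_{k+3},\,R_k\in\Bbbk[z_{k+1},\dots,z_N].
\end{equation}
In particular $G_k\neq0$, by descending induction on $k$.

\begin{proposition}\label{prop-B}
Let $B$ be the divisor of $G_0G_1G_2$ on $Y$. Then:
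\begin{enumerate}
\item[(a)] $B\sim-K_Y$;
\item[(b)] $\mult_{p(t)}B\ge2n$ for all $t\in\Bbbk$, and
$\mult_{p(0)}B\ge2n+1$;
\item[(c)] the pair $(Y,B)$ is lc.
\end{enumerate}
\end{proposition}

\begin{proof}
The diagonals of $M_0$, $M_1$ and $M_2$ together contain each of
$z_0,\dots,z_N$ exactly once. So $r_0+r_1+r_2=2n+3$, and $G_0G_1G_2$ has the
bidegree of $z_0\cdots z_N$, which is $(n+1,n+2)$. This proves (a).

For (b), work in the chart $z_0=z_1=1$. If an $r\times r$ matrix of regular
functions has rank $\rho$ at a point, then constant row operations make
$r-\rho$ of its rows vanish there, so its determinant vanishes to order at least
$r-\rho$. At $p(t)$, each row of $M_k$ after the first is $t$ times the previous
row, so the rank is at most $1$. Therefore
\[
\mult_{p(t)}B\ge(r_0-1)+(r_1-1)+(r_2-1)=2n .
\]
At $p(0)$ the matrix $M_2$ is zero, which improves the bound by $1$.

For (c), work in the chart $z_{N-1}=z_N=1$, with coordinates
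$z_0,\dots,z_{2n}$. Consider the nonzero rational functions $u_k=G_k/G_{k+3}$
for $0\le k\le2n$. By \eqref{eq-recursion}, the difference $u_k-z_k$ depends
only on $z_{k+1},\dots,z_{2n}$. So the Jacobian matrix of the $u_k$ is
triangular with ones on the diagonal. Also $G_{N-1}=G_N=G_{N+1}=1$ in this
chart, so the product $u_0\cdots u_{2n}$ telescopes to $G_0G_1G_2$. Hence
\[
\omega:=\frac{dz_0\wedge\dots\wedge dz_{2n}}{G_0G_1G_2}
=\frac{du_0}{u_0}\wedge\dots\wedge\frac{du_{2n}}{u_{2n}} .
\]
Let $L=(n+1)\{z_{N-1}=0\}+(n+2)\{z_N=0\}$. On $Y$, the form
$dz_0\wedge\dots\wedge dz_{2n}$ has divisor $-L$, and the dehomogenised
polynomial $G_0G_1G_2$ has divisor $B-L$. So $\omega$ has divisor $-B$.

Now let $F$ be a prime divisor on a smooth birational model over $Y$. If we use
$\omega$ to define canonical divisors, then $K_Y+B=0$, and so
$a(F,Y,B)=\ord_F\omega$. At the generic point of $F$ write $u_k=w^{b_k}v_k$,
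where $w$ is a local equation of $F$, $b_k$ is an integer and $v_k$ is a unit.
Then
\[
\frac{du_k}{u_k}=b_k\frac{dw}{w}+\frac{dv_k}{v_k},
\]
and the last term is regular. Since $dw\wedge dw=0$, the wedge product of these
forms has at most a simple pole along $F$. Thus $a(F,Y,B)\ge-1$.
\end{proof}

\begin{example}
Let $n=2$, and write $x_i=z_{2i+1}$ and $y_i=z_{2i}$. The equation of $B$ is
\[
\begin{vmatrix} y_0&x_0&y_1\\ y_1&x_1&y_2\\ y_2&x_2&y_3\end{vmatrix}\cdot
\begin{vmatrix} x_0&y_1\\ x_1&y_2\end{vmatrix}\cdot
\begin{vmatrix} y_1&x_1\\ y_2&x_2\end{vmatrix}=0 .
\]
The first factor defines the bilinear secant variety used in
\cite[Theorem 6.6]{PP}. The three factors have multiplicities $2,1,1$ at a
general point of the curve, and $2,1,2$ at $p(0)$.
\end{example}

\section{The log Fano property for \texorpdfstring{$\X{n+3}$}{n+3 points}}

We can now average as before.

\begin{theorem}\label{thm-n+3}
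Let $n,s\ge1$ and let $t_1,\dots,t_s\in\Bbbk$ be distinct. Then the blowup of
$\Prod$ in $p(t_1),\dots,p(t_s)$ is log Fano. In particular, $\X{n+3}$ is log
Fano for every $n\ge1$.
\end{theorem}

\begin{proof}
Let $D=\frac1s\sum_{j=1}^s\tau_{t_j}(B)$. By Proposition \ref{prop-B} and (L1),
we have $D\sim_\QQ-K_Y$ and $(Y,D)$ is lc. The multiplicity of $\tau_{t_j}(B)$
at $p(t_i)$ equals that of $B$ at $p(t_i-t_j)$. This is at least $2n$ for all
$j$, and at least $2n+1$ for $j=i$. So
\[
\mult_{p(t_i)}D\ge2n+\frac1s>2n,
\]
and Proposition \ref{prop-criterion} applies. The last statement follows from
Lemma \ref{lem-curve}(a).
\end{proof}

\section{Final remarks and open questions}

A smooth log Fano variety is a Mori dream space \cite[Corollary 1.3.2]{BCHM}. On
the other hand, for $n\ge5$ the blowup of $\Prod$ in $s\ge n+4$ very general
points is not a Mori dream space, by Mukai's result for $\PP^n$ \cite{Muk04}
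and \cite[Corollary 6.9]{GPP}. Theorems \ref{thm-n+2} and \ref{thm-n+3}
therefore complete the classification in this range.

\begin{corollary}
For $n\ge5$ and very general points, the following are equivalent: $\X{s}$ is
log Fano; $\X{s}$ is a Mori dream space; $s\le n+3$.
\end{corollary}

Our construction does not reach the four varieties listed in
\cite[Question 8.4]{PP}, since they have $s\ge n+4$ and Lemma
\ref{lem-curve}(a) no longer applies. Proposition \ref{prop-criterion} suggests
the following version of that question.

\begin{question}
For which $(n,s)\in\{(2,6),(2,7),(3,7),(4,8)\}$ does $\Prod$ carry an effective
anticanonical $\QQ$-divisor that is log canonical and has multiplicity greater
than $2n$ at each of $s$ general points?
\end{question}

\begin{thebibliography}{CMSV18}

\bibitem[AM16]{AM} C.~Araujo and A.~Massarenti, \emph{Explicit log Fano
structures on blow-ups of projective spaces}, Proc. Lond. Math. Soc. (3)
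\textbf{113} (2016), 445--473.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer.
Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BMP23]{BMP} M.~Bolognesi, A.~Massarenti and E.~Poma, \emph{Cox rings of
blow-ups of multiprojective spaces}, arXiv:2308.11283.

\bibitem[CT06]{CT} A.-M.~Castravet and J.~Tevelev, \emph{Hilbert's 14th problem
and Cox rings}, Compos. Math. \textbf{142} (2006), 1479--1498.

\bibitem[CMSV18]{CMSV} A.~Conca, M.~Mostafazadehfard, A.~K.~Singh and
M.~Varbaro, \emph{Hankel determinantal rings have rational singularities}, Adv.
Math. \textbf{335} (2018), 111--129.

\bibitem[DP19]{DP} O.~Dumitrescu and E.~Postinghel, \emph{Positivity of divisors
on blown-up projective spaces, II}, arXiv:1709.05012.

\bibitem[GPP21]{GPP} T.~Grange, E.~Postinghel and A.~Prendergast-Smith,
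\emph{Log Fano blowups of mixed products of projective spaces and their
effective cones}, arXiv:2109.03736.

\bibitem[GHK15]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry
of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem[Har92]{Har} J.~Harris, \emph{Algebraic Geometry: A First Course},
Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of
Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[LP17]{LP} J.~Lesieutre and J.~Park, \emph{Log Fano structures and Cox
rings of blow-ups of products of projective spaces}, Proc. Amer. Math. Soc.
\textbf{145} (2017), 4201--4209.

\bibitem[Muk04]{Muk04} S.~Mukai, \emph{Geometric realization of $T$-shaped root
systems and counterexamples to Hilbert's fourteenth problem}, in: Algebraic
Transformation Groups and Algebraic Varieties, Springer, 2004, 123--129.

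\bibitem[Muk05]{Muk05} S.~Mukai, \emph{Finite generation of the Nagata invariant
rings in A-D-E cases}, RIMS preprint 1502, 2005.

\bibitem[Nam10]{Nam} L.~D.~Nam, \emph{The determinantal ideals of extended
Hankel matrices}, arXiv:1008.3843.

\bibitem[PP24]{PP} E.~Postinghel and A.~Prendergast-Smith, \emph{Bilinear
secants and birational geometry of blowups of $\Prod$}, arXiv:2412.19364.

\bibitem[PS09]{PS} Yu.~G.~Prokhorov and V.~V.~Shokurov, \emph{Towards the second
main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009), 151--199.

\end{thebibliography}

\end{document}
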